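\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\m}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{General hypersurfaces need exponentially many variables\\ to have a squarefree initial ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the least number of variables for which a general form of degree $d$ has a squarefree initial monomial in suitable coordinates. We prove that this number is $6$ for quartics and $13$ for quintics, and that it has order $4^d/d^{3/2}$, in every characteristic. It follows that there are smooth quartic threefolds over $\Q$ whose coordinate rings are $F$-pure modulo all large primes, but which have no squarefree Gr\"obner degeneration in any coordinates. This answers a question of De Stefani, Ma and Varbaro.
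\end{abstract}

\section{Introduction}

Fix an algebraically closed field $\K$ and a nonzero form $f$ of degree $d$ in $N$ variables over $\K$. We call $f$ a \emph{Herzog form} if, after some linear change of coordinates, its initial monomial for some monomial order is squarefree.

Ideals with a squarefree initial ideal have strong homological properties. For instance, A.~Conca and M.~Varbaro \cite{CV} proved that they have the same depth and regularity as that initial ideal. They are also related to Frobenius splitting (see A.~Knutson \cite{Kn}). In characteristic $p>0$, Fedder's criterion \cite{Fe} shows that a Herzog form defines an $F$-pure ring.

In \cite[Question 1.2]{DMV}, A.~De Stefani, L.~Ma and M.~Varbaro ask to what extent there is a converse. For hypersurfaces the question reads as follows: if a form with rational coefficients is $F$-pure modulo all large primes, is it a Herzog form over $\C$? They give counterexamples with $d\geq5$ and $N=d+1$ in \cite[Remark 3.4]{DMV}, and they leave the case of degree $4$ open.

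We settle this case as a consequence of a quantitative result valid in all degrees. Let $N(d)$ be the least $N$ such that a general form of degree $d$ in $N$ variables is Herzog. Set
$$T_d=\binom{2d-1}{d}\qquad\textrm{and}\qquad \lambda_d=T_1+\cdots+T_{d-1}.$$
Thus $T_d$ is the number of monomials of degree $d$ in $x_1,\dots,x_d$. Let $\mu_d$ be the minimum, over all monomial orders, of the number of these monomials which are greater than $x_1\cdots x_d$. For the lexicographic order this number is $\lambda_d$.

\begin{theo}\label{main1}
For $d\geq4$ we have
$$\left\lceil\frac{\mu_d}{d}+\frac{d+1}{2}\right\rceil\leq N(d)\leq
\left\lceil\frac{\lambda_d}{d}+\frac{d+1}{2}\right\rceil.$$
The first inequality is an equality for $d=4$, for $d=5$ and for all $d\geq300$.
\end{theo}

Estimating $\mu_d$, we obtain explicit values and the order of growth.

\begin{theo}\label{main2}
We have $N(4)=6$, $N(5)=13$, and
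$$\frac1{38}\cdot\frac{T_d}{d}\leq N(d)\leq\Big(\frac13+o(1)\Big)\frac{T_d}{d}.$$
In particular $N(d)$ has order $4^d/d^{3/2}$.
\end{theo}

By contrast, smooth hypersurfaces over $\Q$ are $F$-pure modulo all large primes as soon as $N>d$. The two properties therefore differ on an exponentially long range of dimensions.

\begin{coro}\label{main3}
Let $\K=\C$ and $d\geq4$.

(i) If $d<N<N(d)$, there is a Zariski dense set of integral forms of degree $d$ in $N$ variables which define smooth hypersurfaces, are $F$-pure modulo all large primes, and are not Herzog. This applies to quartic threefolds.

(ii) For any $N\geq d$, the form $(x_1^2x_2^2-x_3^2x_4^2)\,x_5\cdots x_d$ is $F$-pure modulo all odd primes and is not Herzog.
\end{coro}

Smooth counterexamples do not exist far beyond $N(d)$. The next statement is a short deduction from a theorem of R.~Beheshti and E.~Riedl \cite{BR}.

\begin{prop}\label{main4}
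If $\K=\C$ and $N\geq2\binom{2d-2}{d-1}+d$, then every form of degree $d$ in $N$ variables defining a smooth hypersurface is Herzog.
\end{prop}

We do not determine $\mu_d$ in general, so the asymptotic constant in Theorem \ref{main2} remains open (see Remark \ref{rem-open}).

\tableofcontents

\section{The locus of Herzog forms}

\subsection{Reduction to $d$ variables}

Write $\K[x]=\K[x_1,\dots,x_d]$ and $\x=x_1\cdots x_d$. Monomial orders on $\K[x]$ will always satisfy $x_1>\cdots>x_d$. A Herzog form needs $N\geq d$. We set $n=N-d$ and $S=\K[x_1,\dots,x_d,y_1,\dots,y_n]$.

\begin{lemm}\label{lem-restr}
A form $f\in S_d$ is Herzog if and only if there are a linear map $L:\K^d\to\K^N$ and a monomial order on $\K[x]$ with $\ini(f\circ L)=\x$. Any such $L$ is injective.
\end{lemm}

\begin{proof}
If the initial monomial of $f$ is squarefree, set the variables which do not divide it equal to zero and renumber the others. This gives $L$.

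Conversely, let $g=f\circ L$ have initial monomial $\x$. Then $\ini(\partial g/\partial x_i)=\x/x_i$ for all $i$, so the partial derivatives of $g$ are linearly independent. The derivative of $g$ along a vector of $\ker L$ is zero, hence $L$ is injective. We may thus choose coordinates in which $g=f|_{y=0}$. Order the monomials of $S$ first by their degree in $x$, then by the given order on their $x$-part, and then lexicographically in $y$. For this monomial order $\ini(f)=\x$.
\end{proof}

In particular a form is Herzog as soon as its restriction to a hyperplane is. A general form is therefore Herzog for every $N\geq N(d)$.

\subsection{A vector bundle over a flag variety}

Fix a monomial order on $\K[x]$, and let $U$ be the set of monomials of degree $d$ in $\K[x]$ which are greater than $\x$. For given $d$ there are finitely many such sets $U$. Define
$$A_U=\{f\in S_d\mid\textrm{no monomial of $U$ occurs in $f$}\},$$
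and let $A_U^0\subset A_U$ be the open subset where the coefficient of $\x$ is nonzero.

\begin{prop}\label{prop-locus}
(i) The set of Herzog forms in $S_d$ is the union of the sets $\GL_N\cdot A^0_U$.

(ii) Its closure has codimension at least $\mu_d-dN+\binom{d+1}{2}$ in $S_d$.
\end{prop}

\begin{proof}
(i) This is a restatement of Lemma \ref{lem-restr}.

(ii) Let $P\subset\GL_N$ be the group of substitutions which preserve the span of the $y_j$ and send each $x_i$ into the span of $x_i,\dots,x_d,y_1,\dots,y_n$. It is parabolic, and
$$\dim\GL_N/P=\sum_{i=1}^d(N-i)=dN-\binom{d+1}{2}.$$
An element of $P$ preserves the ideal $(y_1,\dots,y_n)$. Modulo this ideal, it sends a monomial $m$ of $\K[x]$ to a combination of monomials which are at most $m$. Hence $A_U$ is $P$-stable. The set $\GL_N\cdot A_U$ is the image of the vector bundle $\GL_N\times^PA_U$, whose dimension is
$$\dim S_d-|U|+dN-\binom{d+1}{2}.$$
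The result follows from (i) and the inequality $|U|\geq\mu_d$.
\end{proof}

\section{Monomials greater than $x_1\cdots x_d$}

For $\ell\in[1,d]$, denote by $u_\ell$ the number of monomials of $U$ which only involve $x_1,\dots,x_\ell$. In particular $u_d=|U|$.

\subsection{The lexicographic order}

\begin{lemm}\label{lem-lex}
For the lexicographic order, the following hold.

(i) We have $|U|=\lambda_d$.

(ii) If $d\geq6$, then $\displaystyle\frac{u_\ell}{\ell}+\frac32(d-1)\leq\frac{\lambda_d}{d}$ for all $\ell<d$.
\end{lemm}

\begin{proof}
(i) The elements of $U$ are the monomials $x_1\cdots x_{i-1}x_i^2m$, where $i\in[1,d-1]$ and $m$ has degree $d-i-1$ in $x_i,\dots,x_d$. For each $i$ there are $T_{d-i}$ of them.

(ii) The same description gives, for $\ell<d$,
\begin{equation}\label{eq-ul}
u_\ell=\sum_{i=1}^{\ell}\binom{(d-i-1)+(\ell-i)}{\ell-i}.
\end{equation}
If $\ell\leq d-2$, replacing $\ell$ by $\ell+1$ multiplies the $i$-th term by $1+\frac{d-i-1}{\ell-i+1}\geq2$. Hence $u_\ell/\ell\leq u_{d-1}/(d-1)$ for all $\ell<d$. We also have
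$$u_{d-1}=\sum_{a=0}^{d-2}\binom{2a}{a}\qquad\textrm{and}\qquad
\lambda_d=\sum_{a=0}^{d-2}\binom{2a+1}{a}.$$
The terms with $a\leq3$ add up to $29$ and $49$ respectively. For $a\geq4$ the ratio of corresponding terms is $\frac{a+1}{2a+1}\leq\frac35$. Thus $u_{d-1}\leq\frac35\lambda_d$, and it suffices to prove
$$\frac{3\lambda_d}{5(d-1)}+\frac32(d-1)\leq\frac{\lambda_d}{d},
\qquad\textrm{that is,}\qquad
\lambda_d\geq\frac{15d(d-1)^2}{2(2d-5)}.$$
For $d=6$ the last inequality reads $175\geq1125/7$. When $d\geq6$ increases by one, its right side is multiplied by less than $2$. Its left side is multiplied by at least $3$, because $T_{j+1}\geq3T_j$ for all $j$.
\end{proof}

\subsection{A lower bound for arbitrary orders}

We use the fourth moment method (see B.~Berger \cite{Be}).

\begin{prop}\label{prop-mu}
For $d\geq4$ we have $\mu_d\geq T_d/38$.
\end{prop}

\begin{proof}
On the finite set of monomials of degree $d$, a monomial order is induced by a real weight vector $w$. Subtracting a constant from all weights, we may assume $\sum w_i=0$. Then $w\neq0$, and $x^\alpha\in U$ if and only if $\sum w_i\alpha_i>0$. Choose $x^\alpha$ uniformly among the $T_d$ monomials of degree $d$ and set $X=\sum w_i\alpha_i$. We have $\E X=0$ by symmetry, and we want to prove $\Pr(X>0)\geq1/38$.

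For nonnegative integers $k_1,\dots,k_d$ with sum $k$, the sum of $\prod_i\binom{\alpha_i}{k_i}$ over all $\alpha$ is the coefficient of $z^d$ in $z^k/(1-z)^{k+d}$. Therefore
$$\E\prod_i\binom{\alpha_i}{k_i}=\rho_k,\qquad\textrm{where }\ \rho_k=\binom{2d-1}{d-k}\Big/T_d.$$
We have $\rho_0=\rho_1=1$ and $\rho_{k+1}=\rho_k\frac{d-k}{d+k}$. Setting $\rho=\rho_2\leq1$, we get $\rho_3\leq\rho^2$ and $\rho_4\leq\rho^3$. With $z_i=e^{tw_i}-1$, it follows that
$$\E e^{tX}=\E\prod_i(1+z_i)^{\alpha_i}=\sum_k\rho_kh_k(z),$$
where $h_k$ is the complete symmetric polynomial of degree $k$.

Put $p_j=\sum w_i^j$ and $q_j=\sum z_i^j$. Since $p_1=0$, we have modulo $t^5$
$$q_1=\frac{p_2t^2}{2}+\frac{p_3t^3}{6}+\frac{p_4t^4}{24},\qquad
q_2=p_2t^2+p_3t^3+\frac{7p_4t^4}{12},$$
$$q_3=p_3t^3+\frac{3p_4t^4}{2},\qquad q_4=p_4t^4,$$
and
$$h_1=q_1,\qquad h_2=\frac{q_1^2+q_2}{2},\qquad h_3=\frac{q_1q_2}{2}+\frac{q_3}{3},\qquad h_4=\frac{q_2^2}{8}+\frac{q_4}{4}.$$
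The coefficients of $t^2$ and $t^4$ give $\E X^2=(1+\rho)p_2$ and
$$\E X^4=p_4+\rho_2(3p_2^2+7p_4)+\rho_3(6p_2^2+12p_4)+\rho_4(3p_2^2+6p_4).$$
As $p_4\leq p_2^2$, we obtain
$$\frac{\E X^4}{(\E X^2)^2}\leq\frac{1+10\rho+18\rho^2+9\rho^3}{(1+\rho)^2}
=9\rho+\frac1{1+\rho}\leq\frac{19}{2}.$$

H\"older's inequality gives $(\E X^2)^3\leq(\E|X|)^2\,\E X^4$. Since $\E X=0$, the Cauchy--Schwarz inequality gives
$$(\E|X|)^2=4\big(\E\max(X,0)\big)^2\leq4\Pr(X>0)\,\E X^2.$$
Hence $\Pr(X>0)\geq(\E X^2)^2/(4\,\E X^4)\geq1/38$.
\end{proof}

This bound yields an analogue of Lemma \ref{lem-lex} (ii) for an optimal order.

\begin{coro}\label{cor-opt}
Assume $d\geq300$ and $|U|=\mu_d$. Then $\displaystyle\frac{u_\ell}{\ell}+\frac32(d-1)\leq\frac{\mu_d}{d}$ for all $\ell<d$.
\end{coro}

\begin{proof}
Consider the order which first compares the exponents of $x_1$ and then uses an optimal order in $x_2,\dots,x_d$. Together with Proposition \ref{prop-mu}, it shows that
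$$\mu_d\leq T_{d-1}+\mu_{d-1}\leq39\mu_{d-1}.$$
On the other hand, $U$ contains $mx_d$ for every monomial $m>x_1\cdots x_{d-1}$ of degree $d-1$ in $x_1,\dots,x_{d-1}$. Thus $u_{d-1}\leq\mu_d-\mu_{d-1}\leq\frac{38}{39}\mu_d$. For $d-6\leq\ell<d$ we get
$$\frac{u_\ell}{\ell}\leq\frac{38}{39}\cdot\frac{\mu_d}{d-6}\leq\frac{199}{200}\cdot\frac{\mu_d}{d}.$$
For $\ell\leq d-7$ we use $u_\ell\leq\binom{d+\ell-1}{d}$. On $[1,d]$, this binomial coefficient at least doubles when $\ell$ increases by one, and it equals $T_d$ for $\ell=d$. Therefore
$$\frac{u_\ell}{\ell}\leq\frac{T_d}{128(d-7)}\leq\frac{38\mu_d}{128(d-7)}\leq\frac{199}{200}\cdot\frac{\mu_d}{d}.$$
Finally $\mu_d\geq T_d/38\geq3^{d-1}/38\geq300d^2$, so that $\frac32(d-1)\leq\frac{\mu_d}{200d}$.
\end{proof}

\subsection{Degrees four and five}

\begin{lemm}\label{lem-small}
We have $\mu_4=\lambda_4=14$ and $46\leq\mu_5\leq\lambda_5=49$.
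\end{lemm}

\begin{proof}
Only the lower bounds need a proof. Call the partition formed by the exponents of a monomial its \emph{type}. Let $m\neq\x$ have degree $d$, and suppose that exactly $s$ of its $d$ exponents differ from $1$. Permuting these exponents cyclically gives $s$ monomials, all different from $\x$, with product $\x^s$. One of them lies in $U$. So $U$ contains at least the fraction $1/s$ of the monomials of this type. If all exponents are at most $2$, the involution $m\mapsto\x^2/m$ shows that $U$ contains exactly half of them. We obtain the following tables.
$$\begin{array}{l|cccc}
\textrm{type }(d=4)&4&31&22&211\\ \hline
\textrm{monomials}&4&12&6&12\\
\textrm{in $U$, at least}&1&4&3&6
\end{array}$$
$$\begin{array}{l|cccccc}
\textrm{type }(d=5)&5&41&32&311&221&2111\\ \hline
\textrm{monomials}&5&20&20&30&30&20\\
\textrm{in $U$, at least}&1&5&5&10&15&10
\end{array}$$
The only entry not covered by these two rules is the one of type $32$. It is accounted for by
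$$x_1^3x_2^2,\quad x_1^3x_3^2,\quad x_1^3x_4^2,\quad x_1^2x_2^3,\quad x_1^2x_3^3,$$
each of which is obtained from $\x$ by replacing some variables with larger ones. The bottom rows add up to $14$ and $46$.
\end{proof}

\section{Existence of squarefree initial monomials}

The set $U$ always contains the $\binom d2$ monomials $\x\,x_i/x_j$ with $i<j$. Let $U'$ be the set of its other elements. We denote by $E$ the quotient of $\K[x]_d$ by the span of the monomials outside $U'$. It has basis $U'$.

\subsection{An infinitesimal criterion}

\begin{lemm}\label{lem-tan}
Assume that there are $g_1,\dots,g_n\in\K[x]_{d-1}$ such that the products $x_ig_k$ span $E$. Then a general form of degree $d$ in $N=d+n$ variables is Herzog.
\end{lemm}

\begin{proof}
Consider the action map $\GL_N\times A_U^0\to S_d$ at the point $(1,f)$, where $f=\x+\sum_ky_kg_k$. The image of its differential contains $A_U$ and the forms
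$$x_i\frac{\partial f}{\partial x_j}\quad(i<j)\qquad\textrm{and}\qquad x_i\frac{\partial f}{\partial y_k}=x_ig_k.$$
Modulo $A_U$, the forms of the first kind are the monomials of $U\setminus U'$. The quotient of $S_d$ by $A_U$ and these monomials is $E$, which is spanned by the forms of the second kind. The differential is thus surjective. Since source and target are smooth, the image of the map contains a nonempty open subset. We conclude by Proposition \ref{prop-locus} (i).
\end{proof}

\subsection{A numerical criterion}

Let $v_\ell$ be the largest number of monomials of $U'$ supported on one set of $\ell$ variables. Replacing the variables of such a set by $x_1,\dots,x_\ell$, in the same order, does not decrease any monomial. Hence
$$v_\ell\leq u_\ell\qquad\textrm{and}\qquad v_d=|U|-\binom d2.$$
The next proof follows the incidence count used by O.~Debarre and L.~Manivel \cite{DM} for linear spaces on complete intersections. See also M.~Hochster and D.~Laksov \cite{HL} for the analogous spanning problem in the whole space of forms.

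\begin{prop}\label{prop-num}
The assumption of Lemma \ref{lem-tan} holds in each of the following cases.

(i) We have $v_\ell+\ell(d-\ell)\leq\ell n$ for all $\ell\in[1,d]$.

(ii) We have $N\geq\frac{|U|}{d}+\frac{d+1}{2}$, and $\frac{u_\ell}{\ell}+\frac32(d-1)\leq\frac{|U|}{d}$ for all $\ell<d$.
\end{prop}

\begin{proof}
(i) Regard $E^*$ as a space of linear functionals on $\K[x]_d$. For a subspace $V\subset\K^d$, let $D(V)$ be the space of functionals which vanish on the degree $d$ part of the ideal of $V$. The spaces $D(V)$ with $\dim V=\ell$ form a subbundle of a trivial bundle on the Grassmannian. So $\dim(D(V)\cap E^*)$ is upper semicontinuous in $V$. It is also invariant under the diagonal torus, and every torus orbit closure in the Grassmannian contains a coordinate subspace. We deduce that
$$\dim(D(V)\cap E^*)\leq v_\ell\qquad\textrm{whenever }\dim V=\ell.$$

For nonzero $\phi\in E^*$, consider the bilinear form $(l,g)\mapsto\phi(lg)$ on $\K[x]_1\times\K[x]_{d-1}$. Its rank lies in $[1,d]$. Let $Z_\ell\subset\PP(E^*)$ be the locus where the rank is $\ell$. If $[\phi]\in Z_\ell$, the linear forms in the left kernel cut out a subspace $V$ of dimension $\ell$, and $\phi\in D(V)$. Therefore
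$$\dim Z_\ell\leq\ell(d-\ell)+v_\ell-1<\ell n.$$
For fixed $[\phi]\in Z_\ell$, the tuples $(g_1,\dots,g_n)$ with $\phi(x_ig_k)=0$ for all $i$ and $k$ form a linear subspace of codimension $\ell n$ in $(\K[x]_{d-1})^n$. As $\phi$ and $\ell$ vary, these subspaces thus cover a set of positive codimension. For a tuple outside this set, the products $x_ig_k$ span $E$.

(ii) The first hypothesis reads $n\geq\frac{|U|}{d}-\frac{d-1}{2}$, which is the condition of (i) for $\ell=d$. For $\ell<d$ we have
$$\frac{v_\ell}{\ell}+d-\ell\leq\frac{u_\ell}{\ell}+d-1\leq\frac{|U|}{d}-\frac{d-1}{2}\leq n,$$
so (i) applies.
\end{proof}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}

The lower bound in Theorem \ref{main1} follows from Proposition \ref{prop-locus} (ii). For the upper bound we take the lexicographic order. If $d\geq6$, we apply Lemma \ref{lem-lex}, Proposition \ref{prop-num} (ii) and Lemma \ref{lem-tan}.

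If $d=5$, we have to treat $N=13$, that is, $n=8$. Formula (\ref{eq-ul}) gives
$$(u_1,u_2,u_3,u_4)=(1,5,14,29),$$
and $v_5=49-10=39$. Every monomial of $U$ is divisible by $x_1$. For $j\geq2$, the monomials of $U$ not divisible by $x_j$ include $\x\,x_1/x_j$, which is not in $U'$. Hence $v_4\leq28$. The conditions of Proposition \ref{prop-num} (i) now follow from
$$1+4\leq8,\qquad5+6\leq16,\qquad14+6\leq24,\qquad28+4\leq32,\qquad39\leq40.$$

If $d=4$, we have to treat $N=6$, that is, $n=2$. Here
$$U'=\{x_1^4,\ x_1^3x_2,\ x_1^3x_3,\ x_1^3x_4,\ x_1^2x_2^2,\ x_1x_2^3,\ x_1^2x_3^2,\ x_1^2x_4^2\}.$$
Take $g_1=x_1^3$ and $g_2=x_1x_2^2+x_1^2x_3+x_1^2x_4$. The products $x_ig_1$ are the first four monomials of this list. Modulo these, the images in $E$ of $x_1g_2,\dots,x_4g_2$ are the last four. So Lemma \ref{lem-tan} applies.

By Lemma \ref{lem-small}, the two bounds of Theorem \ref{main1} are both equal to $6$ for $d=4$, and both equal to $13$ for $d=5$. For $d\geq300$, choose an order with $|U|=\mu_d$. Corollary \ref{cor-opt} and Proposition \ref{prop-num} (ii) show that the lower bound is attained. This proves Theorem \ref{main1} and the first assertions of Theorem \ref{main2}.

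The inequality $N(d)\geq T_d/(38d)$ follows from Proposition \ref{prop-mu}. The ratios $T_j/T_{j+1}$ are at most $1/3$ and tend to $1/4$, so $\lambda_d/T_d$ tends to $\sum_{i\geq1}4^{-i}=1/3$. Since $T_d\sim4^d/(2\sqrt{\pi d})$, Theorem \ref{main2} is proved.

\begin{rema}\label{rem-open}
We do not know whether $\mu_d=\lambda_d$ for all $d$. This is a multiset analogue of the Manickam--Mikl\'os--Singhi problem on the number of nonnegative subset sums. If it holds, the upper bound in Theorem \ref{main1} is the exact value of $N(d)$ for every $d\geq4$.
\end{rema}

\section{Comparison with Frobenius splitting}

Let $\m$ be the ideal generated by all $N$ variables. In characteristic $p$, let $\m^{[p]}$ be the ideal generated by their $p$-th powers. Fedder's criterion \cite{Fe} states that a form $f$ over $\F_p$ defines an $F$-pure ring if and only if $f^{p-1}\notin\m^{[p]}$.

\subsection{Proof of Corollary \ref{main3}}

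The following lemma is well known. We recall the argument, which appears for instance in B.~Bhatt and A.K.~Singh \cite{BS}.

\begin{lemm}\label{lem-fpure}
Let $f$ be an integral form of degree $d<N$ defining a smooth complex hypersurface. Then $f$ is $F$-pure modulo all large primes.
\end{lemm}

\begin{proof}
The ideal $J$ generated by the partial derivatives of $f$ contains $\m^{e+1}$ over $\Q$ for some $e$, hence also modulo all large primes. Let $p>e+1$ be such a prime, and let $k$ be minimal with $f^k\in\m^{[p]}$. Suppose that $k\leq p-1$. The ideal $\m^{[p]}$ is stable under differentiation, so $f^{k-1}J\subset\m^{[p]}$.

Choose a monomial $m\notin\m^{[p]}$ occurring in $f^{k-1}$, and let $m'$ be the monomial such that all exponents of $mm'$ are equal to $p-1$. Then $m'f^{k-1}\notin\m^{[p]}$, so $\deg m'\leq e$. But $\deg m'=N(p-1)-d(k-1)\geq p-1$, a contradiction.
\end{proof}

Let us prove (i). The set of Herzog forms is constructible by Proposition \ref{prop-locus} (i). For $N<N(d)$ it is therefore contained in a proper closed subset. So there is a nonempty open set of complex forms which define smooth hypersurfaces and are not Herzog. As in \cite[Remark 3.4]{DMV}, we conclude by density: the integral forms in this open set are Zariski dense, and Lemma \ref{lem-fpure} applies to each of them. Since $N(4)=6$, we may take $d=4$ and $N=5$.

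We now prove (ii). Set $q=x_1^2x_2^2-x_3^2x_4^2$ and $f=q\,x_5\cdots x_d$. For odd $p$, the coefficient of $\x^{p-1}$ in $f^{p-1}$ is $\pm\binom{p-1}{(p-1)/2}$, which is nonzero modulo $p$. So $f$ is $F$-pure modulo $p$.

Suppose that $f$ is Herzog. Initial monomials are multiplicative, so $q$ is Herzog as a form in $N$ variables. Apply Lemma \ref{lem-restr} and compose with the projection to the first four coordinates. We get a linear map $L:\C^4\to\C^4$ with $\ini(q\circ L)=x_1x_2x_3x_4$, and $L$ is invertible by the same lemma. Thus $q\circ L$ is, like $q$, a product of two quadrics of rank $4$.

Let $Q$ be any quadric of rank $4$ in $x_1,\dots,x_4$. It involves $x_1$, so $\ini(Q)\geq x_1x_4$. It is not of the form $cx_3^2+x_4l$ with $l$ linear, so $\ini(Q)\geq x_2x_3$. Consequently
$$\ini(q\circ L)\geq\max(x_1x_4,\,x_2x_3)^2>x_1x_2x_3x_4,$$
a contradiction.

\subsection{Proof of Proposition \ref{main4}}

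We use the following theorem from \cite{BR}: if $Y\subset\PP^r_\C$ is a smooth hypersurface of degree $d$ and $r\geq2\binom{d+k-1}{k}+k$, then the variety of $k$-planes contained in $Y$ has the expected dimension $(k+1)(r-k)-\binom{d+k}{d}$. Our hypothesis allows us to apply it with $r=N-1$ and any $k\leq d-1$.

Let $f$ define a smooth hypersurface, and consider the homogeneous map
$$\Phi:\mathrm{Hom}(\C^d,\C^N)\to\C[x]_d,\qquad L\mapsto f\circ L.$$
An element of rank $\ell$ in $\Phi^{-1}(0)$ is given by an $\ell$-dimensional subspace on which $f$ vanishes, together with a surjection of $\C^d$ onto it. These elements form a set of dimension
$$\ell(N-\ell)-\binom{d+\ell-1}{d}+\ell d=dN-(d-\ell)(N-\ell)-\binom{d+\ell-1}{d}.$$
This equals $dN-T_d$ for $\ell=d$. It is at most $dN-T_d$ for $\ell<d$, because $N-\ell\geq2\binom{2d-2}{d-1}\geq T_d$.

So $\Phi$ is a map between smooth varieties whose fiber over $0$ has the expected dimension. It is therefore flat near the origin, and its image contains a neighborhood of $0$. By homogeneity $\Phi$ is surjective. In particular $f\circ L=\x$ for some $L$, and $f$ is Herzog by Lemma \ref{lem-restr}.

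\end{document}
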